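\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A sharp angle condition for the global synchronization of dispatchable virtual oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dispatchable virtual oscillator control is known to stabilize a prescribed power flow almost globally if the loading of every node is small compared with the algebraic connectivity of the network. We show that the loading restriction is unnecessary whenever the angle set-points lie in an arc of length $\bar\theta<\pi/4$. It suffices that the ratio of the amplitude gain to the synchronization gain is less than $\lambda^\star\cos 2\bar\theta$, where $\lambda^\star$ is a voltage-weighted algebraic connectivity. Every solution then converges to the prescribed steady state, except for a null set of solutions that converge to the origin. Both the angle $\pi/4$ and the factor $\cos2\bar\theta$ are optimal for this conclusion. If only almost global stability is required, the factor is optimal up to a constant of at most four. The result extends to lines with different inductance-resistance ratios and, for small gains, to dynamic lines.
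\end{abstract}

\section{Introduction}
In a power system without synchronous machines, the inverters must agree on a frequency and realize a dispatched power flow using only local measurements. Colombino, Gro\ss, Brouillon, and D\"orfler~\cite{CGBD} proved that the controller now called dispatchable virtual oscillator control (dVOC) does this from almost every initial condition. They assume that the angle set-points lie in an arc of length $\pi/2$ and that
\begin{equation}\label{eq.source}
\max_k\sum_j w_{jk}\Big|1-\frac{v_j^\star}{v_k^\star}\cos(\theta_j^\star-\theta_k^\star)\Big|+\frac{\alpha}{\eta}<\frac12\,\frac{v_{\min}^{\star2}}{v_{\max}^{\star2}}\,\lambda_2(L).
\end{equation}
Here $v_k^\star$ and $\theta_k^\star$ are the set-points, $\alpha$ and $\eta$ are the amplitude and synchronization gains, and $L$ is the Laplacian with weights $w_{jk}$.

Later work replaced the factor $\frac12$ by $\frac12(1+\cos\bar\theta)$, where $\bar\theta$ is the length of the arc, and included line dynamics~\cite{GCBD} and inner control loops~\cite{SGCD}. He, H\"aberle, Suboti\'c, and D\"orfler~\cite{HHSD} obtained a version without the absolute values that covers non-uniform lines and certain drooped steady states. These conditions all compare the loading of the worst node with $\lambda_2(L)$. A single strong line that carries power can therefore violate them for all gains, even if $\bar\theta$ is very small. Other approaches address different settings: passivity has been used for grid-connected converters~\cite{HD}, and matrix phases for small-signal stability~\cite{Huang}. With equal set-points and a quadratic amplitude law, the model is a network of identical Stuart--Landau oscillators, for which a spectral gap condition is given in~\cite[Thm.~3]{PPR}.

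We prove that, for $\bar\theta<\pi/4$, condition~\eqref{eq.source} can be replaced by
\begin{equation}\label{eq.intro}
\frac\alpha\eta<\lambda^\star\cos2\bar\theta,\qquad\text{where}\quad\lambda^\star\ge\frac{v_{\min}^{\star2}}{v_{\max}^{\star2}}\,\lambda_2(L).
\end{equation}
There is no loading term. Hence, on any connected network, every power flow whose angles span less than $45^\circ$ is almost globally stabilized by a suitable choice of gains. If the impedance angles of the lines deviate from the controller's rotation angle by at most $\bar\delta$, the factor becomes $\cos(2\bar\theta+\bar\delta)$. Theorem~\ref{thm.main} states this result in a form that also contains~\eqref{eq.source} and its refinements for consistent set-points. Theorem~\ref{thm.sharp} shows that the new condition is sharp.

The proofs in~\cite{CGBD,HHSD} show that the distance to the phase-locked states decreases, which need not be true under~\eqref{eq.intro}. We use tools from absolute stability theory instead: a Popov multiplier, a Laplacian multiplier of the kind used for repeated nonlinearities~\cite{DRMJ}, and the Kalman--Yakubovich--Popov (KYP) lemma. Our Laplacian multiplier has complex weights. This is possible because of a sector estimate familiar from the complex Ginzburg--Landau equation~\cite{OY}. The main new step is the choice of multipliers and the sharp frequency-domain inequality in Proposition~\ref{prop.freq}.

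Section~\ref{sec.setup} introduces the oscillators and Section~\ref{sec.grid} relates them to power grids. The main result is proved in Section~\ref{sec.analysis}. Section~\ref{sec.sharp} constructs the networks that show sharpness, and Section~\ref{sec.conclusion} concludes.

\subsection*{Notation}
We identify $\R^2$ with $\C$ and write $\ii$ for the imaginary unit. The symbol $|\cdot|$ denotes the modulus or the Euclidean norm, $x^*$ is the conjugate transpose, and $\one$ is the vector of ones. We consider a connected undirected graph with $N\ge2$ nodes, edge set $\mc E$, and weights $w_{jk}=w_{kj}>0$, and set $w_{jk}=0$ for all other pairs. Sums over $\mc E$ count each edge once. The oriented incidence matrix is $B$, the Laplacian is $L$, and $\lambda_2(L)$ is its second smallest eigenvalue.

\subsection*{Preliminaries from systems theory}
We use three standard results.

\emph{(F1) KYP lemma}~\cite{Yak,GL}. Let $H$ be a Hermitian form on $\C^N\times\C^N$ with $H(z,\ii\omega z)\ge0$ for all $z\in\C^N$ and $\omega\in\R$. Then there is a Hermitian matrix $X$ such that $2\re(z^*X\xi)\le H(z,\xi)$ for all $z,\xi\in\C^N$. This is the non-strict lemma for the controllable system $\dot z=\xi$.

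\emph{(F2) Unstable equilibria}~\cite[Prop.~11]{MP}. If the Jacobian of a $C^1$ vector field at an equilibrium has an eigenvalue with positive real part, then the initial conditions attracted to this equilibrium form a set of Lebesgue measure zero.

\emph{(F3) Two time scales}~\cite[Ch.~2]{KKO}. Let $Q$ be invertible and let the matrices $J_{jk}(\varepsilon)$ converge as $\varepsilon\to0^+$. Then the eigenvalues of
\[
\begin{bmatrix}J_{11}&J_{12}\\J_{21}&J_{22}-Q/\varepsilon\end{bmatrix}
\]
form two groups. The first converges to the eigenvalues of $\lim J_{11}$. The second, multiplied by $\varepsilon$, converges to the eigenvalues of $-Q$.

\section{Problem setup and control strategy}\label{sec.setup}
\subsection{Closed-loop dynamics}
Given set-points $v_k^\star>0$ and $\theta_k^\star\in\R$, let $s_k\coloneqq v_k^\star e^{\ii\theta_k^\star}$. The state $v_k\in\C$ of oscillator $k$ evolves according to
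\begin{equation}\label{eq.loop}
\begin{gathered}
\dot v_k=\ii\omega_0v_k+\eta(K_kv_k-y_k)+\alpha\big(1-|v_k/v_k^\star|^\beta\big)v_k,\\
y_k=\sum_jw_{jk}e^{\ii\delta_{jk}}(v_k-v_j),\qquad K_k=\sum_jw_{jk}e^{\ii\delta_{jk}}\Big(1-\frac{s_j}{s_k}\Big),
\end{gathered}
\end{equation}
where $\eta,\alpha>0$, $\beta\in\{1,2\}$, and $\delta_{jk}=\delta_{kj}\in[-\frac\pi2,\frac\pi2]$. The system of~\cite{CGBD} is the case $\beta=1$, $\delta_{jk}=0$. The amplitude law $\beta=2$ is the one used in~\cite{GCBD,HHSD}.

Let $\bar\theta$ and $\bar\delta$ be bounds such that $|\theta_j^\star-\theta_k^\star|\le\bar\theta$ for all pairs of nodes and $|\delta_{jk}|\le\bar\delta$ for all edges. A common shift of the angles does not change~\eqref{eq.loop}, so we may assume that $|\theta_k^\star|\le\bar\theta/2$. We define
\[
a\coloneqq\alpha/\eta,\qquad\psi\coloneqq\bar\theta+\bar\delta,\qquad\varphi\coloneqq2\bar\theta+\bar\delta.
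\]

\subsection{Control objectives in normalized coordinates}
Let $z_k\coloneqq e^{-\ii\omega_0t}v_k/s_k$ and measure time in units of $1/\eta$. Then~\eqref{eq.loop} becomes
\begin{equation}\label{eq.z}
\dot z=-Az+az-ag(z),\qquad(Az)_k\coloneqq\sum_jw_{jk}e^{\ii\delta_{jk}}\frac{s_j}{s_k}(z_k-z_j),
\end{equation}
where $g(\zeta)\coloneqq|\zeta|^\beta\zeta$ acts on each component. This vector field is $C^1$ and commutes with the rotations $z\mapsto e^{\ii\phi}z$. The phase-locked states and the target set are
\[
\mc S\coloneqq\{\zeta\one:\zeta\in\C\},\qquad\mc T\coloneqq\{\zeta\one:|\zeta|=1\}.
\]
The points of $\mc T$ are equilibria of~\eqref{eq.z}. They correspond to oscillations with frequency $\omega_0$ and the prescribed magnitudes and relative phases.

\section{Application to inverter-based power grids}\label{sec.grid}
In a power grid, $v_k$ is the terminal voltage of inverter $k$. The line $(j,k)$ has resistance $r_{jk}$, inductance $\ell_{jk}$, and impedance
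\[
Z_{jk}=r_{jk}+\ii\omega_0\ell_{jk}=w_{jk}^{-1}e^{\ii\kappa_{jk}},\qquad\kappa_{jk}\in[0,\tfrac\pi2].
\]
In the quasi-steady-state model, the output current is $i_{o,k}=\sum_j(v_k-v_j)/Z_{jk}$, summed over the neighbors of $k$. For a rotation angle $\kappa\in[0,\frac\pi2]$, the controller of~\cite{CGBD} uses the local quantities
\[
y_k=e^{\ii\kappa}i_{o,k},\qquad K_k=e^{\ii\kappa}(p_k^\star-\ii q_k^\star)/v_k^{\star2}.
\]
We assume that the power set-points are consistent, that is, $p_k^\star-\ii q_k^\star=\overline{s_k}\sum_j(s_k-s_j)/Z_{jk}$. The closed loop is then~\eqref{eq.loop} with $\delta_{jk}=\kappa-\kappa_{jk}$.

A uniform ratio $\ell_{jk}/r_{jk}$ allows $\bar\delta=0$. For an arbitrary resistive-inductive network, choosing $\kappa$ midway between the extreme values of $\kappa_{jk}$ gives $\bar\delta\le\pi/4$.

\section{Analysis of the closed-loop dynamics}\label{sec.analysis}
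\subsection{Basic definitions}
\begin{definition}\label{def.gs}{\bf(Global synchronization)}
A system is \emph{almost globally asymptotically stable} with respect to $\mc T$ if $\mc T$ is Lyapunov stable and attracts all initial conditions outside a set of Lebesgue measure zero. It \emph{synchronizes globally} if, in addition, every solution that does not converge to $\mc T$ converges to the origin.
\end{definition}
The first notion is that of~\cite{GCBD,HHSD}. It does not ask for a uniform convergence time, since solutions that start near the origin remain near it for arbitrarily long.

We use the weighted inner product $\ip xz\coloneqq\sum_kv_k^{\star2}\overline{x_k}z_k$, its norm $\|\cdot\|$, and the corresponding orthogonal projector $\Pi$ onto $\mc S^\perp$. Define
\begin{equation}\label{eq.gaps}
\lambda^\star\coloneqq\min_{z\notin\mc S}\frac{\sum_{\mc E}w_{jk}v_j^\star v_k^\star|z_j-z_k|^2}{\|\Pi z\|^2},\qquad
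\mu^\star\coloneqq\min_{0\ne z\in\mc S^\perp}\frac{\re\ip z{Az}}{\|z\|^2}.
\end{equation}
Since $\|\Pi z\|\le v_{\max}^\star\min_\zeta|z-\zeta\one|$, we have $\lambda^\star\ge(v_{\min}^\star/v_{\max}^\star)^2\lambda_2(L)>0$. If all magnitude set-points are equal, then $\lambda^\star=\lambda_2(L)$.

\subsection{Stability condition}
\begin{condition}\label{cond}{\bf(Stability condition)}
At least one of the following holds.
\begin{itemize}
\item[(i)] $\bar\delta\le\pi/(2\beta+2)$, $\;2\bar\theta+\bar\delta<\pi/2$, and
\begin{equation}\label{eq.cond}
\frac\alpha\eta<\lambda^\star\cos(2\bar\theta+\bar\delta).
\end{equation}
\item[(ii)] $\alpha/\eta<\mu^\star$.
\end{itemize}
\end{condition}
Alternative~(i) is the new one. For $\beta=1$, its restriction on $\bar\delta$ can be met in every resistive-inductive network. Alternative~(ii) is the inequality underlying the proofs in~\cite{CGBD,HHSD}. We include it because the same argument covers it.

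\begin{remark}{\bf(Comparison with earlier conditions)}
Let $L_c$ be the Laplacian with weights $w_{jk}\cos\delta_{jk}$. For $z\in\mc S^\perp$, the vector $u=(s_kz_k)_k$ satisfies $s^*u=0$, $|u|=\|z\|$, and
\begin{equation}\label{eq.old}
\re\ip z{Az}=u^*L_cu-\sum_k\re(K_k)|u_k|^2.
\end{equation}
Bessel's inequality gives $|\one^*u|^2/|u|^2+|\one^*s|^2/|s|^2\le N$. Hence $u^*L_cu\ge\lambda_2(L_c)|u|^2|\one^*s|^2/(N|s|^2)$. For $\bar\theta\le\pi$ we have $|\one^*s|\ge Nv_{\min}^\star\cos(\bar\theta/2)$, so
\[
\mu^\star\ge\frac{1+\cos\bar\theta}2\,\frac{v_{\min}^{\star2}}{v_{\max}^{\star2}}\,\lambda_2(L_c)-\max_k\re K_k.
\]
Thus~(ii) follows from~\eqref{eq.source}, from~\cite[Cond.~2]{GCBD}, and, for consistent set-points, from~\cite[Cond.~3]{HHSD}.

To see what~(i) adds, take a path with three nodes, $w_{12}=w\ge1$, $w_{23}=1$, $v_k^\star=1$, and $\bar\delta=0$. Let $\theta_2^\star=\theta_3^\star$ and $\theta_1^\star-\theta_2^\star=\bar\theta\in(0,\frac\pi4)$. There is a vector $u=(1,1,u_3)$ with $s^*u=0$ and $|u_3|\le2$, and for it~\eqref{eq.old} is at most $9-2w(1-\cos\bar\theta)$. For large $w$, therefore, $\mu^\star<0$, and none of the conditions above holds for any gains. On the other hand $\lambda^\star\ge1$, so~(i) holds for all $w\ge1$ when $\alpha/\eta<\cos2\bar\theta$.
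\end{remark}

\subsection{Main result: Global synchronization}
\begin{theorem}\label{thm.main}{\bf(Global synchronization)}
Under Condition~\ref{cond}, the system~\eqref{eq.z} synchronizes globally. In particular, it is almost globally asymptotically stable with respect to $\mc T$.
\end{theorem}

The proof has three steps. Proposition~\ref{prop.sector} provides a multiplier $M$ for which the nonlinearity has a sign. Proposition~\ref{prop.freq} establishes a matching frequency-domain inequality for the linear part. Proposition~\ref{prop.lyap} combines the two into a Lyapunov function, from which attractivity and stability follow.

Consider the unitary matrix $U\coloneqq\diag(e^{2\ii\theta_k^\star})$. Since $v_k^{\star2}e^{2\ii\theta_k^\star}s_j/s_k=s_js_k$ is symmetric in $j$ and $k$, we have
\begin{equation}\label{eq.form}
\ip x{UAz}=\sum_{\mc E}w_{jk}v_j^\star v_k^\star\,e^{\ii\gamma_{jk}}\,\overline{(x_j-x_k)}\,(z_j-z_k),
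\end{equation}
where $\gamma_{jk}\coloneqq\theta_j^\star+\theta_k^\star+\delta_{jk}\in[-\psi,\psi]$. We set $M\coloneqq UA$ in case~(i) and $M\coloneqq\Pi$ in case~(ii). In both cases $\ker A=\ker M=\mc S$. This follows from the real part of~\eqref{eq.form} with $x=z$ in case~(i), and from $\mu^\star>0$ in case~(ii).

\begin{proposition}\label{prop.sector}{\bf(Sign of the nonlinearity)}
Under Condition~\ref{cond}, $\re\ip{Mz}{g(z)}\ge0$ for all $z\in\C^N$.
\end{proposition}
\begin{IEEEproof}
The derivative of $g$ at $\zeta\ne0$ in the direction $d\in\C$ is
\[
Dg(\zeta)d=|\zeta|^\beta\Big(\big(1+\tfrac\beta2\big)d+\tfrac\beta2\,\tfrac{\zeta^2}{|\zeta|^2}\,\overline d\Big),
\]
and $Dg(0)=0$. Hence $\re\big(e^{-\ii\gamma}\,\overline d\,Dg(\zeta)d\big)\ge0$ whenever $\cos\gamma\ge\beta/(\beta+2)$. For such $\gamma$, integration along the segment from $z_k$ to $z_j$ gives
\begin{equation}\label{eq.sector}
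\re\Big(e^{\ii\gamma}\,\overline{(g(z_j)-g(z_k))}\,(z_j-z_k)\Big)\ge0.
\end{equation}
In case~(i), $\psi<\frac\pi4+\frac{\bar\delta}2$. Thus $\cos\psi>\cos\frac{3\pi}8>\frac13$ if $\beta=1$, and $\cos\psi>\cos\frac\pi3=\frac12$ if $\beta=2$. So~\eqref{eq.sector} applies to every term of~\eqref{eq.form} with $x=g(z)$. In case~(ii), we apply~\eqref{eq.sector} with $\gamma=0$ to the terms of
$\ip x{\Pi z}=\|\one\|^{-2}\sum_{j<k}v_j^{\star2}v_k^{\star2}\,\overline{(x_j-x_k)}\,(z_j-z_k)$.
\end{IEEEproof}

For $b>0$, define the Hermitian form
\[
G(z,\xi)\coloneqq\re\ip{Mz+b\xi}{\,\xi+Az-az}.
\]

\begin{proposition}\label{prop.freq}{\bf(Frequency-domain inequality)}
Under Condition~\ref{cond}, there exist $b,\epsilon>0$ such that
\begin{equation}\label{eq.freq}
G(z,\xi)\ge\epsilon\big(\|Az\|^2+\|\xi\|^2\big)\qquad\text{for all }z\in\C^N,\ \xi=\ii\omega z,\ \omega\in\R.
\end{equation}
\end{proposition}
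\begin{IEEEproof}
\emph{Case (i).} The inequalities involving $\bar\theta$ are strict, so we may increase this bound slightly and assume $\bar\theta>0$. Let
\[
\sigma_0\coloneqq\sin\psi,\qquad c_0\coloneqq\frac{\cos\varphi}{\cos\psi},\qquad r_0\coloneqq\frac{\sin\bar\theta}{\cos\psi},\qquad b\coloneqq\frac{\sin\psi}{\sin\varphi}.
\]
These numbers are positive. From $\varphi=\bar\theta+\psi$ we obtain
\begin{equation}\label{eq.trig}
c_0+r_0\sigma_0=\cos\bar\theta,\qquad c_0\sigma_0+r_0=\sin\varphi,\qquad|e^{\ii\bar\theta}-c_0|=r_0.
\end{equation}
The function $|e^{\ii t}-c_0|$ increases with $|t|\le\pi$, and $|2\theta_k^\star|\le\bar\theta$. Therefore
\begin{equation}\label{eq.disc}
\|U^{-1}-c_0I\|\le r_0.
\end{equation}

Let $u\coloneqq Mz$, $Y\coloneqq\|u\|=\|Az\|$, and $W\coloneqq\|\xi\|=|\omega|\|z\|$. Since $\re\ip\xi z=0$,
\begin{equation}\label{eq.expand}
G=\re\ip u{U^{-1}u}-a\re\ip uz+\re\ip u\xi+b\re\ip\xi{U^{-1}u}+bW^2.
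\end{equation}
Suppose that $z\notin\mc S$. By~\eqref{eq.form}, $\ip zu=\varrho e^{\ii\phi}$ with $\varrho>0$ and $|\phi|\le\psi$. Let
\[
\sigma\coloneqq|\sin\phi|\le\sigma_0,\qquad\tau\coloneqq c_0\sigma+r_0\le1.
\]
We bound the first four terms of~\eqref{eq.expand} in turn. The first is at least $Y^2\cos\bar\theta$.

For the second term, \eqref{eq.form} with $x=\one$ shows that $u\in\mc S^\perp$, so $\varrho\le\|\Pi z\|Y$. By~\eqref{eq.gaps} and~\eqref{eq.form},
\[
\varrho\cos\phi\ge\lambda^\star\cos\psi\,\|\Pi z\|^2\ge\lambda^\star\cos\psi\,\varrho^2/Y^2.
\]
Hence $\varrho\le Y^2\cos\phi/(\lambda^\star\cos\psi)$, and
\[
a\re\ip uz\le\frac{a\cos^2\phi}{\lambda^\star\cos\psi}\,Y^2\le\big(c_0(1-\sigma^2)-\epsilon_1\big)Y^2,\qquad
\epsilon_1\coloneqq\Big(c_0-\frac a{\lambda^\star\cos\psi}\Big)\cos^2\psi.
\]
Inequality~\eqref{eq.cond} says exactly that $\epsilon_1>0$.

The third term satisfies $|\re\ip u\xi|=|\omega|\varrho\sigma\le\sigma WY$. For the fourth, we write $U^{-1}=c_0I+(U^{-1}-c_0I)$ and use this bound and~\eqref{eq.disc} to get $|\re\ip\xi{U^{-1}u}|\le\tau WY$.

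Together with the first identity in~\eqref{eq.trig}, these bounds give
\[
G\ge(c_0\sigma^2+r_0\sigma_0+\epsilon_1)Y^2-(\sigma+b\tau)WY+bW^2.
\]
Because $b=\sigma_0/(c_0\sigma_0+r_0)$, direct expansion shows that
\[
b\tau-\sigma=\frac{r_0(\sigma_0-\sigma)}{\sin\varphi}\ge0,\qquad
c_0\sigma^2+r_0\sigma_0-b\tau^2=\frac{c_0r_0(\sigma_0-\sigma)^2}{\sin\varphi}\ge0.
\]
We conclude that
\[
G\ge b(W-\tau Y)^2+\epsilon_1Y^2.
\]
Since $W^2\le2(W-\tau Y)^2+2Y^2$, inequality~\eqref{eq.freq} holds with $\epsilon=\min\{b/2,\epsilon_1/3\}$. It also holds for $z\in\mc S$, because then $u=0$ and $G=bW^2$.

\emph{Case (ii).} Let $b\coloneqq(\mu^\star-a)/\|A\|^2$. Using $A=A\Pi$ and $\re\ip{\Pi z}\xi=\re\ip\xi z=0$, we obtain
\[
G\ge(\mu^\star-a)\|\Pi z\|^2+b\|\xi\|^2-b\|\xi\|\|Az\|\ge\tfrac b2\big(\|Az\|^2+\|\xi\|^2\big).
\]
This is~\eqref{eq.freq} with $\epsilon=b/2$.
\end{IEEEproof}

\begin{proposition}\label{prop.lyap}{\bf(Lyapunov function)}
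Under Condition~\ref{cond}, there is a Hermitian matrix $X$ such that
\[
V(z)\coloneqq z^*Xz+\frac{ab}{\beta+2}\sum_kv_k^{\star2}|z_k|^{\beta+2}
\]
satisfies $\dot V\le-\epsilon(\|Az\|^2+\|\dot z\|^2)$ along the solutions of~\eqref{eq.z}.
\end{proposition}
\begin{IEEEproof}
By Proposition~\ref{prop.freq}, (F1) applies to $H=G-\epsilon(\|Az\|^2+\|\xi\|^2)$ and provides $X$. Along any $C^1$ curve $z(t)$ we have $\dot V=2\re(z^*X\dot z)+ab\re\ip{\dot z}{g(z)}$. Let $d\coloneqq\dot z+Az-az+ag(z)$. Then
\[
G(z,\dot z)+ab\re\ip{\dot z}{g(z)}=\re\ip{Mz+b\dot z}d-a\re\ip{Mz}{g(z)}.
\]
By Proposition~\ref{prop.sector},
\begin{equation}\label{eq.diss}
\dot V\le-\epsilon\big(\|Az\|^2+\|\dot z\|^2\big)+\re\ip{Mz+b\dot z}d.
\end{equation}
For solutions of~\eqref{eq.z}, $d=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm.main}]
\emph{Attractivity.} The function $V$ is radially unbounded because $\beta+2>2$. Hence all solutions exist for $t\ge0$ and are bounded. If $\dot V=0$ at a point $z$, then $z\in\mc S$ and $z=g(z)$, so $z\in\mc T\cup\{0\}$. By LaSalle's principle and the connectedness of limit sets, every solution converges either to $\mc T$ or to the origin. The Jacobian at the origin is $aI-A$, which has the eigenvalue $a>0$. By (F2), the origin attracts only a null set.

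\emph{Stability.} At a global minimizer of $V$ the gradient vanishes, and so does $\dot V$. All minimizers therefore lie in $\mc T\cup\{0\}$. The solution through $\frac12\one$ tends to $0$ as $t\to-\infty$ and to $\one$ as $t\to\infty$, which implies $V(\one)<V(0)$. Since $V$ is invariant under rotations, its set of minimizers is exactly $\mc T$. The sets $\{V\le V(\one)+c\}$, $c>0$, are thus compact, positively invariant neighborhoods of $\mc T$ whose intersection is $\mc T$. Hence $\mc T$ is stable.
\end{IEEEproof}

\subsection{Dynamic transmission lines}
Heterogeneous dynamic lines are among the open problems listed in~\cite{CGBD}. Suppose that each line $e\in\mc E$ has $r_e,\ell_e>0$ and carries a current $i_e$. In the original time scale, replace the expression for $y$ in~\eqref{eq.loop} by
\begin{equation}\label{eq.lines}
\ell_e\tfrac{\mathrm d}{\mathrm dt}i_e=-r_ei_e+(B^\top v)_e,\qquad y=e^{\ii\kappa}Bi.
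\end{equation}
With $Z\coloneqq\diag(Z_e)$, let $x\coloneqq e^{-\ii\omega_0t}(i-Z^{-1}B^\top v)$ be the deviation of the currents from their quasi-steady state.

\begin{corollary}\label{cor.lines}{\bf(Dynamic lines)}
Fix a network, set-points, and a ratio $a=\alpha/\eta$ that satisfy Condition~\ref{cond}. For all sufficiently small $\eta>0$, the closed loop with the lines~\eqref{eq.lines} synchronizes globally, with target set $\{(z,x):z\in\mc T,\ x=0\}$.
\end{corollary}
The proof, given in the Appendix, combines~\eqref{eq.diss} with a composite Lyapunov function as in~\cite{GCBD}.

\section{Case study: networks at the stability limit}\label{sec.sharp}
We now show that~\eqref{eq.cond} cannot be improved, even if all magnitudes are equal and the angle across each line is small. Fix $\bar\theta\ge0$, $\bar\delta\in[0,\frac\pi2]$, and $\vartheta>0$. We call a network with its set-points \emph{admissible} if it obeys the bounds $\bar\theta$ and $\bar\delta$, if $v_k^\star=1$ for all $k$, and if $|\theta_j^\star-\theta_k^\star|\le\vartheta$ on every edge. For such a network, $\lambda^\star=\lambda_2(L)$.

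\begin{theorem}\label{thm.sharp}{\bf(Sharpness)}
Let $\varphi=2\bar\theta+\bar\delta$.
\begin{itemize}
\item[(a)] If $\varphi<\pi/2$ and $\nu>\cos\varphi$, there is an admissible network for which~\eqref{eq.z} with $\alpha/\eta=\nu\lambda^\star$ has a solution $e^{\ii\Omega t}z^\circ$ with $\Omega\in\R$ and $z^\circ\notin\mc S$. This network does not synchronize globally.
\item[(b)] If moreover $\nu>(1+3/\beta)\cos\varphi$, the network can be chosen so that the circle $\{e^{\ii\phi}z^\circ:\phi\in\R\}$ is asymptotically stable. Then $\mc T$ is not almost globally asymptotically stable.
\item[(c)] If $\cos\varphi<0$, there is an admissible path graph for which $\mc T$ is unstable for all sufficiently small $\alpha/\eta>0$.
\end{itemize}
\end{theorem}
For the system of~\cite{CGBD}, part~(a) shows that $\cos2\bar\theta$ is optimal and part~(c) shows that $\pi/4$ is optimal. At the boundary $\varphi=\pi/2$, part~(b) applied to slightly smaller bounds rules out every condition of the form $\alpha/\eta<\nu\lambda^\star$ with $\nu>0$.

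\begin{IEEEproof}
\emph{Step 1: The network.} Fix a positive integer $m_0\ge\bar\theta/\vartheta$ and let $m>2m_0$. A \emph{feeder} is a path with nodes $1,\dots,m$, weights $1/\varepsilon$, phases $\delta_{jk}=0$, and angles
\[
\theta_k^\star=\bar\theta\max\{0,\,1-(k-1)/m_0\}.
\]
(We do not center the angles in this proof.) Take $n\ge5$ feeders and join their first nodes in a cycle, using lines with $w_{jk}=1$ and $\delta_{jk}=\bar\delta$. This network is admissible. The Laplacian $L_n$ of the cycle has the eigenvalues $d_q=2-2\cos(2\pi q/n)$, $q\in\mathbb Z/n\mathbb Z$.

Let $\Sigma\coloneqq\sum_{k=1}^me^{2\ii\theta_k^\star}$ and $\Lambda\coloneqq e^{\ii\varphi}/\Sigma$. Since $|\Sigma-m|\le2m_0$, we have $\Sigma\ne0$ and
\begin{equation}\label{eq.Lambda}
m\Lambda\to e^{\ii\varphi}\qquad\text{as }m\to\infty.
\end{equation}

\emph{Step 2: Reduction for stiff feeders.} Let $A_0$ be the matrix $A$ of a single feeder with unit weights. Solving $A_0z=0$ row by row gives $\ker A_0=\C\one$. By~\eqref{eq.form} with $x=\one$, the range of $A_0$ is $\mc X\coloneqq\{x:\sum_ke^{2\ii\theta_k^\star}x_k=0\}$. As $\Sigma\neq0$, we have $\C^m=\C\one\oplus\mc X$, and $A_0$ is invertible on $\mc X$.

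If $\varphi<\pi/2$, the eigenvalues of $A_0$ on $\mc X$ have positive real parts. Indeed, an eigenvalue with eigenvector $x\in\mc X$ equals $\ip x{UA_0x}/\ip x{Ux}$. The numerator and denominator are nonzero and have arguments in $[0,2\bar\theta]$.

Write the state of feeder $l$ as $z^{(l)}=\zeta_l\one+x_l$ with $x_l\in\mc X$, and let $Q\coloneqq I_n\otimes A_0|_{\mc X}$. Then~\eqref{eq.z} takes the form
\begin{equation}\label{eq.sp}
\dot\zeta=f(\zeta,x,a),\qquad\varepsilon\dot x=-Qx+\varepsilon h(\zeta,x,a),
\end{equation}
where $f$ and $h$ are $C^1$ and independent of $\varepsilon$. Setting $x=0$ gives the reduced system
\begin{equation}\label{eq.red}
\dot\zeta=-\Lambda L_n\zeta+a\zeta-ag(\zeta).
\end{equation}
By (F3), the eigenvalues of $A$ that remain bounded as $\varepsilon\to0$ converge to those of $\Lambda L_n$. The same argument with all angles and phases set to zero gives $\lambda_2(L)\to d_1/m$. In parts~(a) and~(b), therefore, $a=\nu\lambda_2(L)\to a_0\coloneqq\nu d_1/m$. Moreover, by~\eqref{eq.Lambda}, $\re\Lambda>0$ for large $m$ and
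\begin{equation}\label{eq.chi}
\chi\coloneqq\frac{a_0}{d_1\re\Lambda}\to\frac\nu{\cos\varphi}\qquad\text{as }m\to\infty.
\end{equation}

\emph{Step 3: Persistence of rotating solutions.} Where $\zeta_n\ne0$, we factor out rotations by requiring $\zeta_n>0$. This adds $-\ii\,\im(f_n/\zeta_n)\,(\zeta,x)$ to $(f,h)$, so the quotient system still has the form~\eqref{eq.sp}. Its equilibria correspond to solutions of the form $e^{\ii\Omega t}z^\circ$.

Suppose that $\varphi<\pi/2$ and that the quotient of~\eqref{eq.red} with $a=a_0$ has an equilibrium with Hurwitz Jacobian. At this equilibrium and $\varepsilon=0$, the equations $f=0$, $-Qx+\varepsilon h=0$ have a block triangular, invertible Jacobian. By the implicit function theorem, the equilibrium persists for $(\varepsilon,a)$ near $(0,a_0)$. By (F3), it is asymptotically stable for small $\varepsilon>0$. The same reasoning applies within the invariant subspace $\mc W\coloneqq\{z:z^{(l+1)}=e^{2\pi\ii/n}z^{(l)}\text{ for all }l\}$.

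\emph{Step 4: Proof of (a).} By~\eqref{eq.chi}, we can choose $m$ so that $\chi>1$. Within $\mc W$, the quotient of~\eqref{eq.red} is the scalar equation
\[
\dot R=\big(a_0(1-R^\beta)-d_1\re\Lambda\big)R,\qquad R=|\zeta_n|.
\]
It has the exponentially stable equilibrium $R^\beta=1-1/\chi$. For small $\varepsilon$, Step~3 gives a solution $e^{\ii\Omega t}z^\circ$ with $0\ne z^\circ\in\mc W$. Since $\mc W\cap\mc S=\{0\}$, this proves~(a).

\emph{Step 5: Proof of (b).} We carry out the classical Eckhaus computation for the solution of~\eqref{eq.red} found in Step~4. Substituting $\zeta_l=e^{\ii(2\pi l/n-td_1\im\Lambda)}(R+u_l)$ and linearizing gives
\[
\dot u=-\Lambda Du-\beta a_0R^\beta\re u,
\]
where the Hermitian matrix $D$ multiplies the $q$-th Fourier coefficient $\hat u_q$ by $d_{1+q}-d_1$. The span of each pair of modes $\{q,-q\}$ is invariant. The mode $q=0$ has the eigenvalue $-\beta a_0R^\beta$ and a zero eigenvalue due to rotations, which disappears in the quotient. For the other modes we use the unitary Fourier transform and the identity
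\[
-\frac12\frac{\mathrm d}{\mathrm dt}|u|^2=d_1\re\Lambda\sum_q\Big[\Big(\frac{d_{1+q}}{d_1}-1\Big)|\hat u_q|^2+\frac\rho2\big|\hat u_q+\overline{\hat u_{-q}}\big|^2\Big],\qquad\rho\coloneqq\frac\beta2(\chi-1).
\]
For $q\notin\{0,\pm1\}$, both numbers $d_{1\pm q}-d_1$ are nonnegative, and at least one is positive because $n\ge5$. The right-hand side is thus positive definite on these pairs. On the pair $\{1,-1\}$, in the variables $(\hat u_1,\overline{\hat u_{-1}})$, the sum has the matrix
\[
\begin{bmatrix}t_n+\rho&\rho\\\rho&\rho-1\end{bmatrix},\qquad t_n\coloneqq\frac{d_2}{d_1}-1=1+2\cos\frac{2\pi}n.
\]
This matrix is positive definite if $\rho>t_n/(t_n-1)$, and $t_n/(t_n-1)\to\frac32$ as $n\to\infty$. By~\eqref{eq.chi} and the hypothesis on $\nu$, the limit of $\rho$ as $m\to\infty$ exceeds $\frac32$. For large $n$ and $m$, the Jacobian of the reduced quotient system is therefore Hurwitz, and Step~3 proves~(b).

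\emph{Step 6: Proof of (c).} Take two feeders and join their first nodes by one line with $w_{jk}=1$ and $\delta_{jk}=\bar\delta$. The result is a path graph. By~\eqref{eq.Lambda}, we can choose $m$ so that $\re\Lambda<0$. As in Step~2, an eigenvalue of $A$ tends to $2\Lambda$ as $\varepsilon\to0$. Fix $\varepsilon$ so that this eigenvalue has negative real part. The linearization of~\eqref{eq.z} at $\one$ is $\dot u=-Au-\beta a\re u$. For all small $a$, it has an eigenvalue with positive real part. Factoring out rotations turns $\mc T$ into a single equilibrium and removes only a zero eigenvalue. Hence $\mc T$ is unstable.
\end{IEEEproof}

\section{Conclusion and outlook}\label{sec.conclusion}
When the angle set-points span less than $45^\circ$, dVOC synchronizes any connected network with uniform lines globally, regardless of its loading, provided that $\alpha/\eta<\lambda^\star\cos2\bar\theta$. This bound is optimal, as is its extension to non-uniform lines.

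We have not determined the best factor if only almost global stability is required. Theorems~\ref{thm.main} and~\ref{thm.sharp} place it between $\cos\varphi$ and $4\cos\varphi$ for $\beta=1$, and between $\cos\varphi$ and $\frac52\cos\varphi$ for $\beta=2$. Closing this gap requires a different argument, because solutions that do not synchronize exist in this range. Inconsistent set-points and the optimal bound on $\eta$ for dynamic lines are also not addressed here.

\appendices
\section{Proofs of technical results}
\begin{IEEEproof}[Proof of Corollary~\ref{cor.lines}]
Let $S\coloneqq\diag(s_k)$, $E\coloneqq e^{\ii\kappa}S^{-1}B$, $F\coloneqq Z^{-1}B^\top S$, and $Q\coloneqq\diag(r_e/\ell_e+\ii\omega_0)$. With time measured in units of $1/\eta$, the closed loop is
\[
\dot z=-Az+az-ag(z)-Ex,\qquad\dot x=-\eta^{-1}Qx-F\dot z.
\]
Let $\Gamma\coloneqq(\|Az\|^2+\|\dot z\|^2)^{1/2}$ and $q_0\coloneqq\min_er_e/\ell_e$. Since $\ker M=\ker A$, the norm $\|Mz\|$ is at most a constant times $\|Az\|$. Inequality~\eqref{eq.diss} with $d=-Ex$ therefore gives
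\[
\frac{\mathrm d}{\mathrm dt}\Big(V(z)+\frac12|x|^2\Big)\le-\epsilon\Gamma^2+C\Gamma|x|-\frac{q_0}\eta|x|^2,
\]
where $C>0$ does not depend on $\eta$ or on the state. For $\eta<4\epsilon q_0/C^2$, the right-hand side is negative unless $x=0$ and $z\in\mc T\cup\{0\}$.

The function $V+\frac12|x|^2$ is radially unbounded, and its set of minimizers is $\mc T\times\{0\}$. By (F3), the Jacobian at the origin has an eigenvalue close to $a>0$ when $\eta$ is small. Attractivity and stability now follow as in the proof of Theorem~\ref{thm.main}.
\end{IEEEproof}

\end{document}
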